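\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\F}[1]{\ensuremath{\widehat F(#1)}}
\newcommand{\be}[1]{\mathsf i_{#1}}
\newcommand{\te}[1]{\mathsf t_{#1}}
\newcommand{\wt}{\overline{\Phi}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\VB}{\pv V(B_2^1)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Semidirect products of tame pseudovarieties]{The undecidability of semidirect products of tame pseudovarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tameness was proposed by Almeida and Steinberg as a property of pseudovarieties of semigroups that should guarantee the decidability of their semidirect products. We show that it does not, already for two factors: the semidirect product of the pseudovariety generated by the six-element Brandt monoid with the pseudovariety of finite Abelian groups is undecidable. We also construct a locally finite tame pseudovariety $\pv U$ such that $\pv U*\pv H$ is undecidable for every pseudovariety of groups $\pv H$ of unbounded exponent, including that of all finite groups. As a corollary, we determine the pseudovarieties of groups $\pv H$ such that $\pv V*\pv H$ is decidable for all tame $\pv V$. The pseudoidentities behind both constructions involve groups that can be viewed inside the Karoubi envelope of the mirage of a sofic subshift.
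\end{abstract}

\maketitle

\section{Introduction}

Since the Krohn--Rhodes theorem, much of finite semigroup theory has been concerned with deciding membership in semidirect products $\pv V*\pv W$ of pseudovarieties. Rhodes showed that the decidability of the factors is not enough~\cite{Rho}. Auinger and Steinberg then built decidable pseudovarieties of groups $\pv H$ with $\pv{Sl}*\pv H$ undecidable~\cite{AuS}, and Auinger built a decidable $\pv V$ with $\pv V*\pv D$ undecidable~\cite{Aui}. Here $\pv{Sl}$ and $\pv D$ are the pseudovarieties of semilattices and of definite semigroups.

Stronger hypotheses on the factors were therefore sought. Almeida introduced hyperdecidability~\cite{Alm99}, and Almeida and Steinberg introduced the still stronger property of \emph{tameness}~\cite{ASt}. The pseudovariety $\pv G$ of finite groups is tame, by Ash's theorem~\cite{Ash,ASt}, and so is the pseudovariety $\pv{Ab}$ of finite Abelian groups~\cite{AD}. The motivation for the notion was the assertion, made in~\cite{ASt}, that every iterated semidirect product of tame pseudovarieties is decidable. Its proof relies on the basis theorem of Almeida and Weil~\cite{AW}, in whose proof a gap was later found (see~\cite[Section~3.7]{RS} and the recent survey~\cite{Alm25}). Two cases survive. The product $\pv V*\pv W$ is decidable if $\pv W$ is hyperdecidable and the global of $\pv V$ is decidable and has finite vertex rank~\cite{Alm99}. It is also decidable if $\pv V$ is hyperdecidable and $\pv W$ is \emph{order-computable}, meaning that its finitely generated free objects are finite and computable~\cite{ASi}. To our knowledge, it has remained open whether the semidirect product of two tame pseudovarieties is always decidable.

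In this paper, we answer that question in the negative. We show that $\VB*\pv{Ab}$ is undecidable, where $\VB$ is generated by the six-element Brandt monoid (Theorem~\ref{t:brandt}). In contrast with the examples recalled above, neither factor is made for the purpose. We next construct an order-computable, hence tame, pseudovariety $\pv U$ such that $\pv U*\pv G$ is undecidable. The same $\pv U$ works for every pseudovariety of groups of unbounded exponent, and for many other right factors, such as the finite commutative semigroups (Theorem~\ref{t:U}). It follows that a pseudovariety of groups $\pv H$ has $\pv V*\pv H$ decidable for all tame $\pv V$ if and only if $\pv H$ is order-computable (Corollary~\ref{c:groups}). For groups, the result of~\cite{ASi} is thus best possible.

One of our tools comes from the work of Costa and Steinberg~\cite{CS}. They attach to a subshift a category of pseudowords, the Karoubi envelope of its mirage. They observe that a block code, although it is not a homomorphism, becomes a functor on that category once each arrow is padded with letters taken from its two idempotents. In~\cite{CS} this yields invariants of subshifts. We use its restriction to one object (Lemma~\ref{l:functor}) to produce pseudoidentities for $\pv U$. In both of our constructions, a wreath product decomposition of a suitable monoid determines a sofic subshift, and we look at the automorphism group of an idempotent in its mirage. For the Brandt monoid, evaluating this group produces a periodic tiling of the plane. For $\pv U$, the functor of a block code maps the group to $A_5$, and the resulting homomorphisms detect morphisms between graphs.

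Some further ingredients have precedents. The monoids of Section~\ref{s:brandt} are variants of those of Higgins and Margolis~\cite{HM}. Finite constraint problems were encoded in membership problems for finitely generated pseudovarieties by Jackson and McKenzie~\cite{JM} and by Jackson, who treated $\VB$ in~\cite{Jac15} (see also~\cite{Jac26}). Those membership problems are hard, but decidable. The use of commutators in a simple group to express a conjunction goes back to Maurer and Rhodes~\cite{MR} and is familiar from Barrington's theorem~\cite{Bar}.

Sections~\ref{s:dyn} and~\ref{s:pv} contain preliminaries, and Section~\ref{s:codes} sets up two ways of coding pseudowords. The Brandt monoid is treated in Section~\ref{s:brandt}. Section~\ref{s:graphs} associates monoids to coloured graphs, and Section~\ref{s:U} uses them to build $\pv U$.

\section{Symbolic dynamics}\label{s:dyn}

We need only a little symbolic dynamics, for which~\cite{LM} may serve as a reference. Alphabets are finite, and $\varepsilon$ is the empty word. For a word $u$, we write $\be k(u)$ and $\te k(u)$ for its longest prefix and its longest suffix of length at most $k$.

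\subsection{Graphs and subshifts}

Graphs are finite and directed, and may have multiple edges. An edge $a$ goes from $s(a)$ to $r(a)$. A graph whose edges are labelled by letters presents a \emph{sofic subshift}, the set of labels of its bi-infinite paths. When each edge is its own label, one gets the \emph{edge shift} of the graph. A surjective graph morphism is a \emph{covering} if at each vertex it maps the outgoing edges bijectively onto those of the image vertex, and does the same for the incoming edges.

\subsection{Wang tiles}

A \emph{tile set} is a finite nonempty set $\tau$ whose elements carry a mark on each of four sides, named east, west, north and south. A \emph{tiling} is a map $\ZZ^2\to\tau$ such that adjacent tiles carry the same mark on their common side. It is \emph{periodic} if it factors through $(\ZZ/n\ZZ)^2$ for some $n\geq1$.

\begin{Thm}[Gurevich and Koryakov~\cite{GK}]\label{t:GK}
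No algorithm decides whether a given tile set admits a periodic tiling.
\end{Thm}

\section{Pseudovarieties and pseudowords}\label{s:pv}

The books~\cite{Alm95,RS} cover the standard material in this section. We denote by $\F\Sigma$ the free profinite semigroup on the alphabet $\Sigma$. Its elements are the \emph{pseudowords}, and $\Sigma^+$ is dense in it. A homomorphism from $\Sigma^+$ to a profinite semigroup extends continuously to $\F\Sigma$, as do the maps $\be k$ and $\te k$. We keep the same names for the extensions. A finite semigroup $S$ satisfies the \emph{pseudoidentity} $z=z'$, written $S\models z=z'$, if every continuous homomorphism $\F\Sigma\to S$ identifies $z$ and $z'$. A pseudovariety satisfies the same pseudoidentities as any class that generates it. It is \emph{decidable} if its membership problem is.

\subsection{Semidirect products}

For a semigroup $T$, let $T^1$ be $T$ with an identity adjoined if it has none. The wreath product $M\wr T$ is the set $M^{T^1}\times T$ with the multiplication
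\[
(f,s)(f',s')=\bigl(t\mapsto f(t)f'(ts),\ ss'\bigr).
\]
The pseudovariety $\pv V*\pv W$ consists of the divisors of the semigroups $M\wr T$ with $M\in\pv V$ and $T\in\pv W$.

Let $\pv{ER}$ be the pseudovariety of finite semigroups whose idempotents generate an $\mathcal R$-trivial subsemigroup. It contains all finite semigroups with commuting idempotents, in particular the groups and the commutative semigroups. We recall a well-known property of its members. As usual, $s^\omega$ is the idempotent power of $s$.

\begin{Lemma}\label{l:ER}
Let $T\in\pv{ER}$, $s\in T$ and $t,t'\in T^1$. If $ts=t's$, and $t$, $t'$, $ts$ are $\mathcal R$-equivalent in $T^1$, then $t=t'$.
\end{Lemma}

\begin{proof}
Take $s_1,s_2\in T^1$ with $tss_1=t$ and $tss_2=t'$, and put $e_i=(ss_i)^\omega$. Then $te_2=t'$ and $t'e_1=t$. Since $T\in\pv{ER}$, we have $(e_2e_1)^\omega=(e_2e_1)^\omega e_2$. Multiplying on the left by $t$ gives $t=t'$.
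\end{proof}

\subsection{Tameness}

The \emph{$\kappa$-words} are the pseudowords built from letters using multiplication and the $(\omega-1)$-power. A graph defines a system of equations $s(a)\,a=r(a)$, one for each edge $a$, whose variables are the vertices and the edges. A pseudovariety $\pv V$ is \emph{tame} (for the canonical signature $\kappa$) if:
\begin{enumerate}
\item it is recursively enumerable;
\item one can decide whether $\pv V\models z=z'$, for given $\kappa$-words $z,z'$;
\item whenever the system of a graph, with each variable constrained to a clopen set of pseudowords, has a solution modulo $\pv V$, it has one in $\kappa$-words.
\end{enumerate}
In the last condition, vertices may also take the value $\varepsilon$. We say that $\pv V$ is \emph{order-computable} if the free pro-$\pv V$ semigroup on $\Sigma$ is finite and can be computed from $\Sigma$. This holds if $\pv V$ is generated by one finite semigroup $S$, the free object being the image of $\Sigma^+$ in $S^{S^\Sigma}$. The next fact is also well known.

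\begin{Lemma}\label{l:tame}
Every order-computable pseudovariety is tame.
\end{Lemma}

\begin{proof}
A finite semigroup $S$ is in $\pv V$ if and only if it is a quotient of the free object on $|S|$ generators, and two $\kappa$-words can be compared by evaluating them in a free object. As the free objects are finite, every neighbourhood of a pseudoword contains a word equal to it over $\pv V$. Hence any solution can be replaced by a solution in words.
\end{proof}

\subsection{Groups in the mirage}\label{ss:groups}

The \emph{Karoubi envelope} of $\F\Sigma$ is the category that has the idempotents as objects and the triples $(e,z,f)$ with $z=ezf$ as arrows. Arrows are composed by multiplying their middle entries. The \emph{mirage} of a subshift consists of the pseudowords all of whose finite factors occur in the subshift. The arrows with middle entry in the mirage form the category studied in~\cite{CS}.

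Let $Y$ be a strongly connected graph with at least one edge, labelled over $\Sigma$, and let $y_0$ be a vertex. The closure $\Omega$ in $\F\Sigma$ of the set of labels of nonempty closed paths at $y_0$ is a compact semigroup. Choose an idempotent $e$ in its minimum ideal. Then
\[
G=e\,\Omega\,e
\]
is a profinite group with identity $e$. We call it a \emph{loop group} of $Y$ at $y_0$. It is a group of automorphisms of $e$ in the Karoubi envelope of the mirage of the subshift presented by $Y$.

\section{Two codings of pseudowords}\label{s:codes}

\subsection{Coding along a homomorphism}

Let $T$ be a finite semigroup, and extend a map $\pi\colon\Sigma\to T$ to a homomorphism $\Sigma^*\to T^1$. For $t\in T^1$, define $\Upsilon_t\colon\Sigma^*\to(T^1\times\Sigma)^*$ by
\[
\Upsilon_t(x_1\cdots x_n)=(t,x_1)\,(t\pi(x_1),x_2)\cdots(t\pi(x_1\cdots x_{n-1}),x_n).
\]
Let $\rho\colon\F{T^1\times\Sigma}\to\F\Sigma$ be the continuous homomorphism with $\rho(t,x)=x$. Let $Z_t$ be the closure of the set of words $\Upsilon_t(u)$ such that $u\in\Sigma^+$ and $t\pi(u)=t$. It is a subsemigroup of $\F{T^1\times\Sigma}$. The following is a form of the classical wreath product principle.

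\begin{Lemma}\label{l:wreath}
Let $\varphi\colon\Sigma^*\to S$ be a homomorphism onto a finite monoid.
\begin{enumerate}
\item Let $T\in\pv W$ be a group and $M\in\pv V$ a monoid. Suppose that there are a map $\pi\colon\Sigma\to T$ and a homomorphism $\eta\colon(T\times\Sigma)^*\to M$ such that the pair $(\eta\Upsilon_1(u),\pi(u))$ determines $\varphi(u)$, for $u\in\Sigma^*$. Then $S\in\pv V*\pv W$.
\item If $S\in\pv V*\pv W$, then there are $T\in\pv W$ and $\pi\colon\Sigma\to T$ such that, for all $u_0\in\Sigma^*$ and $z,z'\in Z_{\pi(u_0)}$,
\[
\pv V\models z=z'\quad\Longrightarrow\quad\varphi(u_0\rho(z))=\varphi(u_0\rho(z')).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), send each letter $x$ to $(t\mapsto\eta(t,x),\pi(x))\in M\wr T$. The image of $u$ is a pair $(f,\pi(u))$ with $f(1)=\eta\Upsilon_1(u)$, so it determines $\varphi(u)$. Hence $S$ divides $M\wr T$.

For (2), there are $M\in\pv V$, $T\in\pv W$ and a homomorphism $\psi\colon\Sigma^+\to M\wr T$ such that $\psi(u)$ determines $\varphi(u)$. Write $\psi(x)=(f_x,\pi(x))$ for $x\in\Sigma$. Define a homomorphism $\eta$ into $M^{T^1}\in\pv V$ by letting $\eta(t,x)$ be the function $s\mapsto f_x(st)$. Then $\psi(u)=(\eta\Upsilon_1(u),\pi(u))$ for all $u\in\Sigma^+$.

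Let $t=\pi(u_0)$. Choose $u,u'\in\Sigma^+$ with $t\pi(u)=t\pi(u')=t$ such that $\Upsilon_t(u)$ and $\Upsilon_t(u')$ have the same images as $z$ and $z'$, respectively, under both $\eta$ and $\varphi\rho$. If $\pv V\models z=z'$, then $\eta(z)=\eta(z')$. As $\Upsilon_1(u_0u)=\Upsilon_1(u_0)\Upsilon_t(u)$, and likewise for $u'$, we get $\psi(u_0u)=\psi(u_0u')$. Therefore $\varphi(u_0u)=\varphi(u_0u')$.
\end{proof}

\subsection{Block codes with values in a group}

Let $K$ be a finite group and $\Phi\colon\Sigma^3\to K$ a map. The \emph{weight} $\wt(u)$ of a word $u$ is the product, from left to right, of the values of $\Phi$ on the successive factors of length three of $u$. It is $1$ if $|u|\leq2$. When $|u|\geq2$, one has
\begin{equation}\label{eq:context}
\wt(puq)=\wt(p\,\be2(u))\,\wt(u)\,\wt(\te2(u)\,q)\qquad(p,q\in\Sigma^*).
\end{equation}
Thus the kernel of $u\mapsto(\be2(u),\wt(u),\te2(u))$ is a congruence of finite index, and $\wt$ extends continuously to $\F\Sigma$. Sorting the factors by the position of their middle letter gives
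\begin{equation}\label{eq:split}
\wt(pq)=\wt(p\,\be1(q))\,\wt(\te1(p)\,q)
\end{equation}
for nonempty words, and so for all $p,q\in\F\Sigma$. The next lemma is the restriction to one object of the functor that~\cite[Section~5]{CS} associates to a block map.

\begin{Lemma}\label{l:functor}
Let $f$ be an idempotent of $\F\Sigma$. The map
\[
\Phi_f\colon f\F\Sigma f\to K,\qquad\Phi_f(z)=\wt(\te1(f)\,z\,\be1(f)),
\]
is a homomorphism, and $\Phi_f(z)=1$ if and only if $\wt(z)=\wt(f)$.
\end{Lemma}

\begin{proof}
Elements of $f\F\Sigma f$ have the same finite prefixes and suffixes as $f$. Apply~\eqref{eq:split} with $p=\te1(f)z$ and $q=z'\be1(f)$ to get $\Phi_f(zz')=\Phi_f(z)\Phi_f(z')$. In particular, $\Phi_f(f)=1$. By~\eqref{eq:context}, we have $\Phi_f(z)=g\,\wt(z)\,g'$ with $g,g'$ depending only on $f$, which gives the last assertion.
\end{proof}

\section{The Brandt monoid and Abelian groups}\label{s:brandt}

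In this section Abelian groups are written additively, and partial maps act on the right. We realize $B_2^1$ as the monoid of partial maps of $\{0,1\}$ consisting of the identity, the empty map, and the four maps with a one-point domain. For each nonzero $m\in B_2^1$, the integer $(c\cdot m)-c$ is the same for all $c$ in the domain of $m$. This suggests the following notions.

\subsection{Systems and their valuations}

A \emph{system} $\Q$ is a finite set $Q$ with two distinct distinguished elements $\bot,\top$ and a finite family $(D_a)_{a\in A}$ of nonempty subsets of $Q\times Q$. It is \emph{injective} if each $D_a$ is the graph of a partial injection. An equivalence relation on $Q$ that does not identify $\bot$ with $\top$ defines a \emph{quotient} system, whose relations are the images of the $D_a$.

\begin{Def}
A \emph{valuation} of $\Q$ consists of a finite Abelian group $T$, a map $\delta\colon A\to T$ and a partial map $\nu\colon T\times Q\to\{0,1\}$ such that, for all $t\in T$ and $a\in A$:
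\begin{enumerate}
\item[(V1)] for $(p,q)\in D_a$, the value $\nu(t,p)$ is defined if and only if $\nu(t+\delta(a),q)$ is;
\item[(V2)] the integer $\nu(t+\delta(a),q)-\nu(t,p)$ is the same for all $(p,q)\in D_a$ for which it is defined.
\end{enumerate}
The integer in (V2) is the \emph{increment} of $a$ at $t$. The valuation is \emph{rooted} if $\nu(0,\bot)=0$ and $\nu(0,\top)$ is either $1$ or undefined. It is \emph{separating} if $\nu$ is total and the functions $\nu(\cdot,p)$, with $p\in Q$, are pairwise distinct.
\end{Def}

Let $\Q$ be injective, and let $P$ be the disjoint union of $Q$ and the sets $D_a$. Consider the alphabet
\[
\Sigma=\{a^-,a^+\mid a\in A\}\cup\{\ell_{pq}\mid p,q\in P\},
\]
acting on $P$ by partial injections as follows. The letters $a^-$ and $a^+$ have domain $D_a$, and send $(p,q)\in D_a$ to $p$ and to $q$, respectively. The letter $\ell_{pq}$ sends $p$ to $q$ and is undefined elsewhere. Let $M(\Q)$ be the monoid generated by these maps, and let $\varphi\colon\Sigma^*\to M(\Q)$ be the natural homomorphism. This monoid is aperiodic and its idempotents commute.

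\begin{Prop}\label{p:in}
If the injective system $\Q$ has a separating valuation, then $M(\Q)\in\VB*\pv{Ab}$.
\end{Prop}

\begin{proof}
Let $(T,\delta,\nu)$ be the valuation. Extend $\nu$ to $T\times P$ by setting $\nu(t,d)=\nu(t,p)$ for $d=(p,q)\in D_a$. Let $\pi(a^+)=\delta(a)$, and let $\pi$ be $0$ on the other letters. Put $J=T\sqcup A$. For $t\in T$, define $\iota_t\colon P\to\{0,1\}^J$ as follows: the coordinate $j\in T$ of $\iota_t(p)$ is $\nu(t+j,p)$, and its coordinate $a\in A$ is $1$ exactly when $p\in D_a$. Each $\iota_t$ is injective, because $\nu$ is separating and $\Q$ is injective.

The monoid $(B_2^1)^J$ acts coordinatewise on $\{0,1\}^J$, an image being defined when all its coordinates are. We choose elements $\eta(t,x)\in(B_2^1)^J$ such that
\begin{equation}\label{eq:simulate}
\iota_t(p)\cdot\eta(t,x)=\iota_{t+\pi(x)}(p\cdot x)\qquad(p\in P),
\end{equation}
where each side is defined if and only if the other is. For $x=\ell_{pq}$, take the tuple of maps with one-point domains that sends $\iota_t(p)$ to $\iota_t(q)$. For $x=a^-$, take the map $1\mapsto0$ in the coordinate $a$ and the identity in all others. For $x=a^+$, make the same choice in the coordinates from $A$. In the coordinate $j\in T$, take the identity, the map $0\mapsto1$ or the map $1\mapsto0$, according to whether the increment of $a$ at $t+j$ is $0$, $1$ or $-1$.

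By induction from~\eqref{eq:simulate}, we have $\iota_0(p)\cdot\eta\Upsilon_0(u)=\iota_{\pi(u)}(p\cdot u)$ for all $u\in\Sigma^*$, in the same sense. Hence $\eta\Upsilon_0(u)$ and $\pi(u)$ determine $\varphi(u)$, and Lemma~\ref{l:wreath}(1) applies.
\end{proof}

\begin{Prop}\label{p:out}
If $\Q$ is injective and $M(\Q)\in\VB*\pv{Ab}$, then $\Q$ has a rooted valuation.
\end{Prop}

\begin{proof}
Take $T\in\pv{Ab}$ and $\pi$ as in Lemma~\ref{l:wreath}(2), and put $\delta(a)=\pi(a^+)-\pi(a^-)$. Consider the graph with vertex set $T\times P$ that has an edge from $(t,p)$ to $(t+\pi(x),p\cdot x)$, labelled $(t,x)$, whenever $p\cdot x$ is defined. This edge lies on the closed path obtained by reading $(x\,\ell_{p\cdot x,\,p})^{|T|}$. Therefore the connected component $Y$ of $y_0=(0,\bot)$ is strongly connected.

Our valuation will be defined on the vertices of $Y$ that lie in $T\times Q$. For $d=(p,q)\in D_a$ and $t'=t-\pi(a^-)$, there are edges
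\begin{equation}\label{eq:span}
(t,p)\xleftarrow{\ (t',a^-)\ }(t',d)\xrightarrow{\ (t',a^+)\ }(t+\delta(a),q),
\end{equation}
so (V1) holds. If $y_1=(0,\top)$ is not in $Y$, the constant map $0$ is a rooted valuation. Assume then that there is a path from $y_0$ to $y_1$, with label $w$.

Let $G$ be a loop group of $Y$ at $y_0$, with identity $e$. Both $e$ and $w$ belong to $Z_0$. The partial injection $\varphi\rho(e)$ fixes $\bot$, while $\varphi\rho(w)$ sends $\bot$ to $\top$. Hence $\varphi\rho(ewe)$ does not fix $\bot$. By Lemma~\ref{l:wreath}(2), with $u_0=\varepsilon$, there is a continuous homomorphism $h\colon\F{T\times\Sigma}\to B_2^1$ such that
\begin{equation}\label{eq:fails}
h(ewe)\neq h(e).
\end{equation}
Since $B_2^1$ is aperiodic, $h$ is constant on $G$. Thus $h(e\beta\gamma e)=h(e)$ whenever $\beta$ labels a path from $y_0$ to some vertex $y$ and $\gamma$ labels a path from $y$ to $y_0$. Clearly~\eqref{eq:fails} excludes $h(e)=0$. It also excludes $h(e)=1$, since taking $\beta=w$ would then give $h(w)=1$. So $h(e)$ is the identity map of a single point $c$.

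For $\beta$ and $\gamma$ as above, we now have $c\cdot h(\beta)h(\gamma)=c$. As $h(\gamma)$ is injective, the point $\nu(y)=c\cdot h(\beta)$ is defined and does not depend on $\beta$. For an edge from $y$ to $y'$ with label $l$, we have $\nu(y')=\nu(y)\cdot h(l)$, and so $\nu(y')-\nu(y)$ depends only on $l$. The labels in~\eqref{eq:span} do not depend on $d$, which proves (V2). Finally, $\nu(y_0)=c$, and $\nu(y_1)\neq c$ by~\eqref{eq:fails}. One of $\nu$ and $1-\nu$ is therefore rooted.
\end{proof}

\subsection{The system of a tile set}

Let $\tau$ be a tile set. For each mark $c$, let $E_c$, $W_c$, $N_c$, $S_c$ be the sets of tiles carrying $c$ on the east, west, north and south side, respectively. We define a system $\Q_\tau$. Its underlying set contains all subsets of $\tau$, with $\bot=\emptyset$ and $\top=\tau$. It has the two relations
\begin{align*}
D_{\mathrm h}&=\{(\emptyset,\emptyset),(\tau,\tau)\}\cup\{(E_c,W_c)\mid c\text{ a mark}\},\\
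D_{\mathrm v}&=\{(\emptyset,\emptyset),(\tau,\tau)\}\cup\{(N_c,S_c)\mid c\text{ a mark}\}.
\end{align*}
The remaining relations serve to make valuations additive on subsets of $\tau$. For each ordered pair $g=(X,X')$ of disjoint subsets of $\tau$, put
\[
p_0=\emptyset,\qquad q_0=X',\qquad p_1=X,\qquad q_1=X\cup X'.
\]
Add six new elements $z_i,z_i',z_i''$ ($i=0,1$), used only for this $g$, and the two relations
\[
D_{m_g}=\{(p_i,z_i),(z_i'',z_i')\mid i=0,1\},\qquad
D_{n_g}=\{(z_i,z_i'),(q_i,z_i'')\mid i=0,1\}.
\]

\begin{Lemma}\label{l:to-tiling}
If $\Q_\tau$ has a rooted valuation, then $\tau$ admits a periodic tiling.
\end{Lemma}

\begin{proof}
Let $(T,\delta,\nu)$ be the valuation, and let $t$ be such that $\nu(t,\emptyset)$ is defined. For $g=(X,X')$ and $i\in\{0,1\}$, consider the sequence
\[
(t,p_i),\quad(t+\delta(m_g),z_i),\quad(t+\delta(m_g)+\delta(n_g),z_i'),\quad(t+\delta(n_g),z_i''),\quad(t,q_i).
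\]
Its first two steps follow $D_{m_g}$ and $D_{n_g}$. Because $T$ is Abelian, the last two follow $D_{m_g}$ and $D_{n_g}$ backwards. Taking $i=0$, we see from (V1) that $\nu(t,X')$ is defined for every $X'\subseteq\tau$. Hence $\nu$ is defined along both sequences. By (V2), each step changes $\nu$ by an amount that does not depend on $i$. Adding the four amounts gives
\begin{equation}\label{eq:additive}
\nu(t,X\cup X')-\nu(t,X)=\nu(t,X')-\nu(t,\emptyset).
\end{equation}

Call $t$ \emph{good} if $\nu(t,\emptyset)=0$ and $\nu(t,\tau)=1$. By the above, $\nu(0,\tau)$ is defined, so $0$ is good. If $t$ is good, then~\eqref{eq:additive} says that $\nu(t,\cdot)$ is a probability measure on $\tau$ with values in $\{0,1\}$. It is therefore concentrated on one tile $\theta(t)$.

Suppose that one of $t$ and $t'=t+\delta(\mathrm h)$ is good. The pairs $(\emptyset,\emptyset)$ and $(\tau,\tau)$ of $D_{\mathrm h}$ give
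\[
\nu(t',\tau)-\nu(t',\emptyset)=\nu(t,\tau)-\nu(t,\emptyset).
\]
So both are good, and the increment of $\mathrm h$ at $t$ is $0$. It follows that $\theta(t)\in E_c$ if and only if $\theta(t')\in W_c$. The same reasoning applies to $\mathrm v$. Hence $(k,l)\mapsto\theta(k\delta(\mathrm h)+l\delta(\mathrm v))$ is a tiling, and it is periodic because $T$ is finite.
\end{proof}

\begin{Lemma}\label{l:from-tiling}
If $\tau$ admits a periodic tiling, then some injective quotient of $\Q_\tau$ has a separating valuation.
\end{Lemma}

\begin{proof}
View the tiling as a map $\theta\colon(\ZZ/n\ZZ)^2\to\tau$. Let $T=(\ZZ/n\ZZ)^2\times\ZZ/2\ZZ$, and put
\[
\delta(\mathrm h)=(1,0,0),\quad\delta(\mathrm v)=(0,1,0),\quad\delta(m_g)=(0,0,0),\quad\delta(n_g)=(0,0,1).
\]
For $s\in(\ZZ/n\ZZ)^2$ and $X\subseteq\tau$, let $\nu((s,0),X)$ be $1$ if $\theta(s)\in X$ and $0$ otherwise, and let $\nu((s,1),X)=1-\nu((s,0),X)$. All increments of $\mathrm h$ and $\mathrm v$ are then $0$.

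Given $s$ and $g$, write $c_i=\nu((s,0),p_i)$ and $d_i=\nu((s,0),q_i)$. Note that $d_0-c_0=d_1-c_1$. Define $\nu$ on the new elements by the following table.
\[
\begin{array}{c|ccccc}
 &p_i&z_i&z_i'&z_i''&q_i\\\hline
(s,0)&c_i&d_i&1-c_i&1-d_i&d_i\\
(s,1)&1-c_i&1-c_i&d_i&d_i&1-d_i
\end{array}
\]
The increment of $m_g$ is $d_0-c_0$ at $(s,0)$ and $0$ at $(s,1)$. That of $n_g$, which passes from one row to the other, is always $0$. So $\nu$ is a total valuation of $\Q_\tau$.

Write $p\equiv p'$ when $\nu(\cdot,p)=\nu(\cdot,p')$. Then $\emptyset\not\equiv\tau$, and $\nu$ induces a separating valuation of the quotient by $\equiv$. For $(p,q),(p',q')\in D_a$, condition (V2) gives
\[
\nu(t,p)-\nu(t,p')=\nu(t+\delta(a),q)-\nu(t+\delta(a),q')\qquad(t\in T).
\]
Thus $p\equiv p'$ if and only if $q\equiv q'$, and the quotient is injective.
\end{proof}

We can now prove the first main result. Recall that $\VB$ is tame by Lemma~\ref{l:tame}, and that $\pv{Ab}$ is tame by~\cite{AD}.

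\begin{Thm}\label{t:brandt}
Membership in $\VB*\pv{Ab}$ is undecidable, even for aperiodic monoids with commuting idempotents. In particular, the semidirect product of two tame pseudovarieties need not be decidable.
\end{Thm}

\begin{proof}
Given $\tau$, one can list the finitely many injective quotients $\Q$ of $\Q_\tau$ and compute the monoids $M(\Q)$. If $\tau$ admits a periodic tiling, then one of these monoids belongs to $\VB*\pv{Ab}$, by Lemma~\ref{l:from-tiling} and Proposition~\ref{p:in}. Conversely, if some $M(\Q)$ belongs to $\VB*\pv{Ab}$, then $\Q$ has a rooted valuation, by Proposition~\ref{p:out}. Composing with the quotient map gives a rooted valuation of $\Q_\tau$, and so $\tau$ admits a periodic tiling, by Lemma~\ref{l:to-tiling}. A membership algorithm would therefore contradict Theorem~\ref{t:GK}.
\end{proof}

\section{A correspondence from coloured graphs to monoids}\label{s:graphs}

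The proof of Lemma~\ref{l:to-tiling} depends on commutativity. To reach $\pv G$ we need other monoids, which we define by block codes on edge shifts.

A \emph{coloured graph} is a graph $\Gamma$ without isolated vertices, together with a surjective map $\chi$ from its edges to $\{2,3,5\}$, in which no vertex has both incoming and outgoing edges. Each edge thus goes from a \emph{source} to a \emph{sink}. Morphisms of coloured graphs are graph morphisms that preserve $\chi$.

Let $K=A_5$. Its nontrivial elements have order $2$, $3$ or $5$, and we fix elements $g_2,g_3,g_5$ of these orders. Any three elements of orders $2,3,5$ generate $K$, because $K$ has no subgroup of order $30$.

Enlarge $\Gamma$ to a strongly connected graph $\Gamma^\circ$ by adding a vertex $o$, two edges $b_{v,0},b_{v,1}$ from $o$ to each source $v$, and two edges $c_{w,0},c_{w,1}$ from each sink $w$ to $o$. Let $\Sigma_\Gamma$ be the set of edges of $\Gamma^\circ$. Define $\Phi\colon\Sigma_\Gamma^3\to K$ by
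\[
\Phi(b_{s(a),1}\,a\,c_{r(a),1})=g_{\chi(a)}\qquad(a\text{ an edge of }\Gamma),
\]
with value $1$ on all other words. We use the symbol $\Phi$ for every coloured graph. Observe that
\begin{equation}\label{eq:at-o}
\wt(pq)=\wt(p)\,\wt(q)\quad\text{if the path $p$ ends at $o$ and the path $q$ starts at $o$.}
\end{equation}

Identify two nonempty words over $\Sigma_\Gamma$ if neither is a path, or if both are paths and they have the same images under $\be2$, $\wt$ and $\te2$. Leave $\varepsilon$ alone in its class. By~\eqref{eq:context}, this is a congruence. We denote the quotient map by
\[
\varphi_\Gamma\colon\Sigma_\Gamma^*\to N(\Gamma).
\]
The elements of $N(\Gamma)$ are $1$, $0$, the letters, and the triples $(p,g,q)$ where $g\in K$ and $p,q$ are paths of length two. All such triples occur. Indeed, join $p$ to $q$ by a path through $o$, and insert suitable closed paths $b_{s(a),1}\,a\,c_{r(a),1}$ at $o$ to adjust the weight, using~\eqref{eq:at-o}.

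The pseudowords with nonzero image in $N(\Gamma)$ are those in the mirage of the edge shift of $\Gamma^\circ$. Each of them has an initial and a terminal vertex, read from its first and last letters.

\begin{Prop}\label{p:detect}
Let $\Gamma$ be a connected coloured graph in which every vertex lies on two edges of different colours. Let $\rho\colon Y\to\Gamma^\circ$ be a covering with $Y$ strongly connected, and let $\Lambda$ be a connected component of the coloured graph $\rho^{-1}(\Gamma)$. Label each edge of $Y$ by itself, and let $G$ be a loop group of $Y$ at a vertex $y_0$, with identity $e$. Then there is $\zeta\in G$ such that:
\begin{enumerate}
\item $\wt(\rho(\zeta))\neq\wt(\rho(e))$;
\item $N(\Delta)\models\zeta=e$ for every coloured graph $\Delta$ for which there is no morphism $\Lambda\to\Delta$.
\end{enumerate}
\end{Prop}

\begin{proof}
For each source $v$ of $\Lambda$ and $i\in\{0,1\}$, choose a path $\beta_{v,i}$ of $Y$ from $y_0$ to $v$ whose last edge lies over $b_{\rho(v),i}$. For each sink $w$ of $\Lambda$ and $j\in\{0,1\}$, choose a path $\gamma_{w,j}$ from $w$ to $y_0$ whose first edge lies over $c_{\rho(w),j}$. These exist because $Y$ is a strongly connected covering. For each edge $a$ of $\Lambda$, from $v$ to $w$, define elements of $G$ by
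\[
z_a^{ij}=e\,\beta_{v,i}\,a\,\gamma_{w,j}\,e,\qquad
d_a=z_a^{00}\,(z_a^{10})^{-1}\,z_a^{11}\,(z_a^{01})^{-1}.
\]

Let $\Delta$ be a coloured graph, and let $\xi$ be a continuous homomorphism that sends each edge of $Y$ to a word of $\Sigma_\Delta^*$. Call $\xi$ \emph{admissible} if $f=\xi(e)$ is not empty and $\varphi_\Delta(f)\neq0$. In that case the group $\xi(G)$ lies in the mirage of the edge shift of $\Delta^\circ$, and Lemma~\ref{l:functor} provides a homomorphism
\[
h_\xi=\Phi_f\circ\xi\colon G\to K.
\]
By the same lemma, $h_\xi(z)=1$ implies $\varphi_\Delta\xi(z)=\varphi_\Delta\xi(e)$. We proceed in three steps.

\smallskip
\emph{Step 1: the value of $h_\xi(d_a)$.} Let $\xi$ be admissible, and put
\[
L_{v,i}=\te1(f)\,f\,\xi(\beta_{v,i}),\qquad R_{w,j}=\xi(\gamma_{w,j})\,f\,\be1(f).
\]
Let $a$ go from $v$ to $w$, and let $\alpha=\xi(a)$. The four pseudowords $L_{v,i}\,\alpha\,R_{w,j}$ are factors of elements of $\xi(G)$, so they lie in the mirage. Hence $L_{v,0}$ and $L_{v,1}$ end at the same vertex $\mu(v)$ of $\Delta^\circ$, and $R_{w,0}$ and $R_{w,1}$ start at the same vertex $\mu(w)$. Moreover, $\alpha$ is a possibly empty path from $\mu(v)$ to $\mu(w)$.

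We have $h_\xi(z_a^{ij})=\wt(L_{v,i}\,\alpha\,R_{w,j})=l_i\,m_{ij}\,r_j$, where $l_i$ does not depend on $j$, the element $r_j$ does not depend on $i$, and
\[
m_{ij}=\begin{cases}
\wt(\te1(L_{v,i})\,\alpha\,\be1(R_{w,j}))&\text{if }\alpha\neq\varepsilon,\\
\wt(\te2(L_{v,i})\,\be2(R_{w,j}))&\text{if }\alpha=\varepsilon.
\end{cases}
\]
This follows from two applications of~\eqref{eq:split} in the first case, and of~\eqref{eq:context} in the second. Consequently, $h_\xi(d_a)=l_0\,m\,l_0^{-1}$, where
\[
m=m_{00}\,m_{10}^{-1}\,m_{11}\,m_{01}^{-1}.
\]
There are five possibilities.
\begin{enumerate}
\item[(i)] If $|\alpha|\geq2$, cut inside $\alpha$ and use~\eqref{eq:split} to write $m_{ij}=l_i'r_j'$. Then $m=1$.
\item[(ii)] If $\alpha$ is a letter that is not an edge of $\Delta$, or if $\alpha=\varepsilon$ and $\mu(v)=o$, then all $m_{ij}$ are $1$. Again $m=1$.
\item[(iii)] If $\alpha$ is an edge of $\Delta$, then all $m_{ij}$ lie in $\{1,g_{\chi(\alpha)}\}$. So $m$ has order $1$ or $\chi(\alpha)$.
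\item[(iv)] Suppose that $\alpha=\varepsilon$ and that $\mu(w)$ is a source of $\Delta$. The last letter of $L_{v,i}$ is $b_{\mu(w),n_i}$ for some $n_i\in\{0,1\}$. Thus $m_{ij}=k_j^{n_i}$, where $k_j=\Phi(b_{\mu(w),1}\,\be2(R_{w,j}))$. Then $m=k_0^{n}k_1^{-n}$ with $n=n_0-n_1\in\{0,1,-1\}$. If $m\neq1$, its order is that of $k_0k_1^{-1}$, which depends only on $w$ and not on $a$.
\item[(v)] Suppose that $\alpha=\varepsilon$ and that $\mu(v)$ is a sink of $\Delta$. Dually, $m_{ij}=k_i^{n_j}$, where $k_i=\Phi(\te2(L_{v,i})\,c_{\mu(v),1})$ and $n_j\in\{0,1\}$. Then $m$ is conjugate to $k_0^nk_1^{-n}$ with $n=n_0-n_1$. If $m\neq1$, its order depends only on $v$.
\end{enumerate}

\smallskip
\emph{Step 2: if $h_\xi(d_a)$ has order $\chi(a)$ for every edge $a$ of $\Lambda$, then there is a morphism $\Lambda\to\Delta$.} By Step 1, each $\xi(a)$ is either empty or an edge of $\Delta$ of colour $\chi(a)$. Suppose that $\xi(a)=\varepsilon$ for some $a$, from $v$ to $w$. Then we are in case (iv) or (v). In case (iv), take an edge $a'$ of $\Lambda$ ending at $w$ with $\chi(a')\neq\chi(a)$. It exists because $\Lambda$ covers $\Gamma$. No edge of $\Delta$ ends at the source $\mu(w)$, so $\xi(a')=\varepsilon$. By (iv), the elements $h_\xi(d_a)$ and $h_\xi(d_{a'})$ have the same order, a contradiction. Case (v) is excluded in the same way, using a second edge starting at $v$. Hence $\mu$ on vertices and $\xi$ on edges define a morphism $\Lambda\to\Delta$.

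\smallskip
\emph{Step 3: the choice of $\zeta$.} The homomorphism $\rho$ is admissible, with $\Delta=\Gamma$. For it we have $m_{11}=g_{\chi(a)}$, and the other $m_{ij}$ are $1$. So $h_\rho(d_a)$ has order $\chi(a)$. All three colours occur in $\Lambda$, and therefore $h_\rho$ is onto.

Let $a_1,\dots,a_n$ be the edges of $\Lambda$, and put $x_k=d_{a_k}^{\,30/\chi(a_k)}$. For admissible $\xi$, we have $h_\xi(x_k)\neq1$ if and only if $h_\xi(d_{a_k})$ has order $\chi(a_k)$. Define $\zeta_1=x_1$, and let $\zeta_{k+1}$ be the commutator of $\zeta_k$ with a conjugate of $x_{k+1}$ in $G$, chosen so that $h_\rho(\zeta_{k+1})\neq1$. Such a choice is possible: the conjugates of $h_\rho(x_{k+1})$ generate the simple group $K$, so they cannot all commute with the nontrivial element $h_\rho(\zeta_k)$. Put $\zeta=\zeta_n$. Assertion (1) holds by Lemma~\ref{l:functor}.

Now let $\Delta$ be as in (2). Every evaluation of the edges of $Y$ in $N(\Delta)$ has the form $\varphi_\Delta\xi$. If $\xi$ is not admissible, then $\varphi_\Delta\xi(G)$ is a subgroup of $N(\Delta)$ with identity $1$ or $0$, so it is trivial. If $\xi$ is admissible, then $h_\xi(x_k)=1$ for some $k$, by Step 2. As $\zeta$ lies in the normal closure of $x_k$, we get $h_\xi(\zeta)=1$. In both cases $\varphi_\Delta\xi(\zeta)=\varphi_\Delta\xi(e)$.
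\end{proof}

\section{Groups of unbounded exponent}\label{s:U}

For $k,n\geq1$, let $C_{k,n}$ be the cycle with $(2k+2)n$ alternately oriented edges whose colours, read from a source, spell the word $\bigl((2\,3)^k\,2\,5\bigr)^n$. Adjacent edges have different colours. Up to isomorphism, the graphs $C_{k,n}$ with $n\geq1$ are the connected coverings of $C_k=C_{k,1}$.

Fix an effective enumeration of the Turing machines, all run on the empty input. Let $\mathcal C$ be the class of coloured graphs that either are forests, or are isomorphic to some $C_{k,n}$ such that machine $k$ halts within $n$ steps. Membership in $\mathcal C$ is decidable. Every coloured graph that is a subgraph of a member of $\mathcal C$ is again in $\mathcal C$.

\begin{Def}
The pseudovariety $\pv U$ is generated by the monoids $N(\Delta)$ with $\Delta\in\mathcal C$.
\end{Def}

\begin{Lemma}\label{l:U}
The pseudovariety $\pv U$ is order-computable.
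\end{Lemma}

\begin{proof}
If the coloured graph $\Delta'$ is a subgraph of $\Delta$, then $N(\Delta')$ is the submonoid of $N(\Delta)$ formed by $1$, $0$, and the letters and triples that are written over $\Sigma_{\Delta'}$. Any $r$ elements of $N(\Delta)$ are written with at most $4r$ letters. Each letter is an edge of $\Delta$ or is attached to an endpoint of one. After adding one edge of each colour, we see that these elements lie in some $N(\Delta')$ where $\Delta'$ has at most $4r+3$ edges.

Hence the pseudoidentities in $r$ variables of $\pv U$ are those of the product of the monoids $N(\Delta')$, where $\Delta'$ runs over the isomorphism types in $\mathcal C$ with at most $4r+3$ edges. This product is finite and computable from $r$, and so is the free object on $r$ generators.
\end{proof}

\begin{Lemma}\label{l:halts}
If machine $k$ halts and $\pv W$ contains cyclic groups of arbitrarily large order, then $N(C_k)\in\pv U*\pv W$.
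\end{Lemma}

\begin{proof}
Choose $n$ such that $T=\ZZ/n\ZZ$ is in $\pv W$ and $C_{k,n}\in\mathcal C$. Let $\pi\colon\Sigma_{C_k}\to T$ send one edge of $C_k$ to $1$ and every other letter to $0$. Let $\Delta$ have the vertices $(t,v)$, for $t\in T$ and $v$ a vertex of $C_k$. For each edge $a$ of $C_k$, give $\Delta$ an edge $(t,a)$ of colour $\chi(a)$ from $(t,s(a))$ to $(t+\pi(a),r(a))$. Then $\Delta\cong C_{k,n}$.

Identify $T\times\Sigma_{C_k}$ with $\Sigma_\Delta$ by reading $(t,b_{v,i})$ as $b_{(t,v),i}$ and $(t,c_{w,j})$ as $c_{(t,w),j}$. A word $u$ is a path of $C_k^\circ$ if and only if $\Upsilon_0(u)$ is a path of $\Delta^\circ$. In that case the two words have the same weight, and the prefixes and suffixes of $\Upsilon_0(u)$ project to those of $u$. Thus $\varphi_\Delta\Upsilon_0(u)$ determines $\varphi_{C_k}(u)$, and Lemma~\ref{l:wreath}(1) applies.
\end{proof}

\begin{Lemma}\label{l:runs}
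If machine $k$ does not halt, then $N(C_k)\notin\pv U*\pv{ER}$.
\end{Lemma}

\begin{proof}
Write $\Gamma=C_k$, and suppose that $N(\Gamma)\in\pv U*\pv{ER}$. Take $T\in\pv{ER}$ and $\pi\colon\Sigma_\Gamma\to T$ as in Lemma~\ref{l:wreath}(2). Consider the graph whose vertices are the pairs $(t,v)$, with $t\in T^1$ and $v$ a vertex of $\Gamma^\circ$. Its edges are the pairs $(t,x)\in T^1\times\Sigma_\Gamma$, going from $(t,s(x))$ to $(t\pi(x),r(x))$. Let $Y$ be a strongly connected component that is reachable from $(1,o)$ and that no edge leaves.

The first coordinates of the vertices of $Y$ are all $\mathcal R$-equivalent. By Lemma~\ref{l:ER}, each edge $x$ of $\Gamma^\circ$ induces an injection from the fibre of $Y$ over $s(x)$ to the fibre over $r(x)$. As $\Gamma^\circ$ is strongly connected, all fibres have the same size, and these injections are bijections. So $\rho\colon Y\to\Gamma^\circ$ is a covering. Choose a vertex $y_0=(t_0,o)$ of $Y$. Then $t_0=\pi(u_0)$ for some possibly empty closed path $u_0$ of $\Gamma^\circ$ at $o$.

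Let $\Lambda$ be a connected component of $\rho^{-1}(\Gamma)$, so that $\Lambda\cong C_{k,m}$ for some $m$. We claim that $\Lambda$ has no morphism to a member of $\mathcal C$. Such a morphism sends the two edges at any vertex to distinct edges, as their colours differ. Its image then has minimum degree at least two, so it is not contained in a forest. If the target is $C_{l,n}$, then the morphism is a covering. Comparing the distances between successive edges of colour $5$ gives $l=k$. But no $C_{k,n}$ belongs to $\mathcal C$, which proves the claim.

Take $e$ and $\zeta$ as in Proposition~\ref{p:detect}. They belong to $Z_{t_0}$, and $\pv U\models\zeta=e$ by the claim. The choice of $\pi$ now gives $\varphi_\Gamma(u_0\rho(\zeta))=\varphi_\Gamma(u_0\rho(e))$. These elements are nonzero, so the two weights agree. By~\eqref{eq:at-o} and continuity, we deduce that $\wt(\rho(\zeta))=\wt(\rho(e))$, contrary to Proposition~\ref{p:detect}(1).
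\end{proof}

Together, these lemmas give the second main result.

\begin{Thm}\label{t:U}
The pseudovariety $\pv U$ is order-computable, and hence tame. If $\pv W$ is any subpseudovariety of $\pv{ER}$ whose groups have unbounded exponent, then $\pv U*\pv W$ is undecidable. In particular, $\pv U*\pv G$ is undecidable.
\end{Thm}

\begin{proof}
The first assertion follows from Lemmas~\ref{l:U} and~\ref{l:tame}. The hypothesis on $\pv W$ implies that it contains cyclic groups of arbitrarily large order. By Lemmas~\ref{l:halts} and~\ref{l:runs}, the monoid $N(C_k)$, which is computable from $k$, belongs to $\pv U*\pv W$ if and only if machine $k$ halts.
\end{proof}

\begin{Cor}\label{c:groups}
For a pseudovariety of groups $\pv H$, the following are equivalent:
\begin{enumerate}
\item $\pv V*\pv H$ is decidable for every tame pseudovariety $\pv V$;
\item both $\pv H$ and $\pv U*\pv H$ are decidable;
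\item $\pv H$ is order-computable.
\end{enumerate}
\end{Cor}

\begin{proof}
The trivial pseudovariety and $\pv U$ are tame, so (1) implies (2).

If (2) holds, then $\pv H$ has bounded exponent, by Theorem~\ref{t:U}. Vaughan-Lee and Zelmanov proved that the order of a finite $r$-generated group of a given exponent is bounded by a computable function of $r$~\cite{VZ}. As $\pv H$ is decidable, we can list its $r$-generated members. The largest one is the free object, which gives (3).

Finally, tame pseudovarieties are hyperdecidable~\cite{ASt}. The semidirect product of a hyperdecidable pseudovariety with an order-computable one is hyperdecidable~\cite{ASi}, and in particular decidable. So (3) implies (1).
\end{proof}

\begin{Rmk}
Both $\VB$ and $\pv U$ are generated by monoids, and all the instances used in our reductions are monoids. A finite monoid that divides another as a semigroup also divides it as a monoid. Hence Theorem~\ref{t:brandt}, and Theorem~\ref{t:U} for pseudovarieties of groups, also hold for pseudovarieties of monoids.
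\end{Rmk}

Our arguments do not tell whether $\pv V*\pv G$ can be undecidable when $\pv V$ is generated by a single finite semigroup. Nor do they apply when the right factor is the pseudovariety of all finite aperiodic semigroups.

\begin{thebibliography}{99}

\bibitem{Alm95} J.~Almeida, \emph{Finite semigroups and universal algebra}, World Scientific, 1995.

\bibitem{Alm99} J.~Almeida, \emph{Hyperdecidable pseudovarieties and the calculation of semidirect products}, Internat. J. Algebra Comput. \textbf{9} (1999), 241--261.

\bibitem{Alm25} J.~Almeida, \emph{Pseudovarieties of semigroups}, arXiv:2503.22546, 2025.

\bibitem{AD} J.~Almeida and M.~Delgado, \emph{Tameness of the pseudovariety of Abelian groups}, Internat. J. Algebra Comput. \textbf{15} (2005), 327--338.

\bibitem{ASi} J.~Almeida and P.~V. Silva, \emph{On the hyperdecidability of semidirect products of pseudovarieties}, Comm. Algebra \textbf{26} (1998), 4065--4077.

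\bibitem{ASt} J.~Almeida and B.~Steinberg, \emph{On the decidability of iterated semidirect products with applications to complexity}, Proc. London Math. Soc. \textbf{80} (2000), 50--74.

\bibitem{AW} J.~Almeida and P.~Weil, \emph{Profinite categories and semidirect products}, J. Pure Appl. Algebra \textbf{123} (1998), 1--50.

\bibitem{Ash} C.~J. Ash, \emph{Inevitable graphs: a proof of the type II conjecture and some related decision procedures}, Internat. J. Algebra Comput. \textbf{1} (1991), 127--146.

\bibitem{Aui} K.~Auinger, \emph{On the decidability of membership in the global of a monoid pseudovariety}, Internat. J. Algebra Comput. \textbf{20} (2010), 181--188.

\bibitem{AuS} K.~Auinger and B.~Steinberg, \emph{On the extension problem for partial permutations}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2693--2703.

\bibitem{Bar} D.~A. Barrington, \emph{Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci. \textbf{38} (1989), 150--164.

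\bibitem{CS} A.~Costa and B.~Steinberg, \emph{The Karoubi envelope of the mirage of a subshift}, arXiv preprint, May 2020.

\bibitem{GK} Yu.~Sh. Gurevich and I.~O. Koryakov, \emph{Remarks on Berger's paper on the domino problem}, Siberian Math. J. \textbf{13} (1972), 319--321.

\bibitem{HM} P.~M. Higgins and S.~W. Margolis, \emph{Finite aperiodic semigroups with commuting idempotents and generalizations}, Israel J. Math. \textbf{116} (2000), 367--380.

\bibitem{Jac15} M.~Jackson, \emph{Flexible constraint satisfiability and a problem in semigroup equations}, arXiv:1512.03127.

\bibitem{Jac26} M.~Jackson, \emph{Even harder pseudovariety membership problem}, arXiv:2606.23723, 2026.

\bibitem{JM} M.~Jackson and R.~McKenzie, \emph{Interpreting graph colorability in finite semigroups}, Internat. J. Algebra Comput. \textbf{16} (2006), 119--140.

\bibitem{LM} D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

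\bibitem{MR} W.~D. Maurer and J.~L. Rhodes, \emph{A property of finite simple non-abelian groups}, Proc. Amer. Math. Soc. \textbf{16} (1965), 552--554.

\bibitem{Rho} J.~Rhodes, \emph{Undecidability, automata, and pseudovarieties of finite semigroups}, Internat. J. Algebra Comput. \textbf{9} (1999), 455--473.

\bibitem{RS} J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite semigroups}, Springer, 2009.

\bibitem{VZ} M.~Vaughan-Lee and E.~I. Zelmanov, \emph{Upper bounds in the restricted Burnside problem II}, Internat. J. Algebra Comput. \textbf{6} (1996), 735--744.

\end{thebibliography}

\end{document}
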